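\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\dif}{\mathrm d}
\newcommand{\dlog}{\dif\log}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A graded threefold with free tangent sheaf]{A graded threefold with free tangent sheaf \\ and the Lipman-Zariski problem beyond surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

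\begin{abstract}
We construct a normal affine threefold with an effective $\C^*$-action whose tangent sheaf is free, although it contains two surfaces that meet in a single point. The Lipman-Zariski conjecture is therefore false for $\Z$-graded rings, in contrast to Hochster's theorem for positive gradings.

Furthermore, this singularity is not a finite image of the product of a surface and a curve, and all vector fields vanish at it. Hence the failure of the conjecture is not only a phenomenon of surfaces. The threefold is the affine hull of the frame bundle of an explicit holomorphic Riemannian surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

The Lipman-Zariski conjecture predicted that a complex variety $X$ with locally free tangent sheaf $\sT_X$ is smooth. Such a variety is normal \cite{Lip65}. It is smooth if it is a local complete intersection \cite{SS72, Kal11}, if it is smooth in codimension two \cite{SvS85, Fle88}, or if its singularities are klt \cite{GKKP11} or log canonical \cite{Dru14, GK14}. Hochster \cite{Hoc77} proved the conjecture for positively graded algebras. In September 2026, however, OpenAI \cite{OAI26} constructed a singular surface with free tangent sheaf.

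This raises the question of how much of the conjecture survives, and the known results suggest two answers. First, one may hope that a $\C^*$-action still forces smoothness, whatever the signs of its weights. Second, one may hope that all counterexamples come from surfaces. Indeed, if $\sT_X$ is locally free, then every component of the singular locus has codimension two, and a vector field that does not vanish at a point splits off a smooth factor there \cite{Ros63}. To our knowledge, the only counterexamples available in higher dimension are those derived from products of surfaces and smooth varieties.

We show that both hopes are unfounded.

\begin{thm}[A graded threefold with free tangent sheaf] \label{thm:main}
There is a normal affine threefold $X$ with an effective $\C^*$-action and an isolated fixed point $x$ such that the following hold.
\begin{enumerate}
\item The sheaf $\sT_X$ is free. It has a basis consisting of the Euler field $\theta$ and two homogeneous vector fields of degrees $1$ and $-1$.
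\item There are irreducible surfaces $X^+, X^- \subset X$ with $X^+ \cap X^- = \{x\}$. In particular, $X$ is singular at $x$.
\item There is no finite surjective map of germs $(S \times \C, o) \to (X,x)$ with $S$ a surface germ. In particular, every vector field on $X$ vanishes at $x$.
\end{enumerate}
\end{thm}

By (2), a free tangent sheaf does not even imply the dimension inequality for intersections that holds on smooth varieties.

\subsection{Further results}

Products of singular surfaces give points at which all vector fields vanish only in even dimension. Theorem~\ref{thm:main} removes this restriction.

\begin{cor}[Counterexamples without a smooth factor] \label{cor:all}
For every $n \ge 2$, there is an $n$-dimensional affine variety with free tangent sheaf that has a point at which all vector fields vanish.
\end{cor}

Our proof does not use the example of \cite{OAI26}, so the case $n = 2$ is an independent disproof of the original conjecture.

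The shape of the example is forced. For a fixed point $x$ of a $\C^*$-action, let $X_x^{\pm}$ be the set of points $y$ with $\lim_{\lambda \to 0} \lambda^{\pm1} \cdot y = x$.

\begin{prp}[Optimality of Theorem~\ref{thm:main}] \label{prp:opt}
Let $X$ be a normal affine variety of positive dimension with a $\C^*$-action and an isolated fixed point $x$. Assume that $\sT_X$ is free and that all vector fields vanish at $x$. Then
\[ \dim X_x^+ + \dim X_x^- > \dim X. \]
In particular $\dim X \ge 3$, and if equality holds, then $X_x^+$ and $X_x^-$ are both surfaces.
\end{prp}

We do not construct examples of dimension at least four that are not products. Nor do we decide whether a free tangent sheaf implies the Cohen-Macaulay property.

\subsection{Overview of proofs}

The frame bundle $P$ of a surface $M$ with a holomorphic Riemannian metric is a threefold with a $\C^*$-action. The Levi-Civita connection trivializes its tangent bundle. We look for $M$ such that $P$ agrees in codimension one with a singular affine variety.

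In Section~\ref{sec:glue} we glue a neighbourhood of a negative rational curve that carries two foliations, transverse away from the curve. They will be the null foliations of the metric. In Section~\ref{sec:obstr} we compute their conormal bundles up to torsion. The obstructions lie in orders one and two along the curve. The first vanishes because six given points lie on a conic, and the second by the residue theorem. In Section~\ref{sec:metric} we extract two further exceptional divisors $\Gamma^\pm$ along which the metric is regular. The surface $M$ consists of the punctured neighbourhood and these two divisors. In Section~\ref{sec:frame} we show that the ring of $P$ is finitely generated. The parts of $P$ over $\Gamma^\pm$ give the surfaces $X^\pm$.

\subsection{Recent work by OpenAI and by Corr\^ea}

The surface in \cite{OAI26} is obtained by contracting a curve of genus $21$. The transition maps of its neighbourhood are perturbed so that the obstructions to extending two vector fields cancel as sums of residues. We use this general strategy as well, with different geometric data. Corr\^ea \cite{Cor26} showed that on any singular surface with free tangent sheaf, the foliation defined by a member of a frame has a dicritical exceptional divisor. Dicritical divisors are also central here: each of $\Gamma^\pm$ is dicritical for one foliation and invariant for the other.

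Away from six points, our neighbourhood is a double cover of a neighbourhood of the diagonal in $\P^1 \times \P^1$. The second-order obstruction is of the kind that appears in Keel's example on the square of a curve \cite{Kee99}. Describing a $\Z$-graded ring by a pair of divisors is a standard device, cf.~\cite{FZ03}. The proof of Proposition~\ref{prp:opt} is an adaptation of Hochster's trace argument \cite{Hoc77}.

\subsection{Notation, definitions, and conventions}

All spaces are defined over $\C$. In Sections~\ref{sec:glue} to~\ref{sec:frame} we work analytically, and surfaces are germs along their compact curves. A \emph{multivalued} function or form is a root of a single-valued meromorphic function or tensor. Two normal spaces \emph{agree in codimension one} if they become isomorphic after removing closed subsets of codimension at least two.

\section{Two foliations near a negative curve} \label{sec:glue}

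\subsection{The local model}

Fix $p \in \C$, put
\[ c = p(1+p), \qquad m = (1+2p)/3, \]
and assume that $cm \ne 0$. On $\C^2$ with coordinates $(u,\tau)$, set
\[ k = u - p\tau, \qquad \ell = u - (1+p)\tau, \qquad v = k^{1+p} \ell^{-p}. \]
The polynomial forms $\dif u$ and $k\ell \, \dlog v$ define two foliations. They are transverse away from $\{\tau = 0\}$, because
\begin{equation} \label{eq:transv}
\dif u \wedge k\ell \, \dlog v = c\,\tau \, \dif u \wedge \dif\tau .
\end{equation}
Both descend to the quotient of $\C^2$ by the scalar action of $\mu_5$. Let $V_p$ be the germ of this quotient at the origin.

Near the punctured axis $\{\tau = 0,\ u \ne 0\}$, put $\xi = \tau/u$. Then $\log(v/u) = c\,(\xi^2/2 + m\xi^3 + \cdots)$. Define $s = \xi + m\xi^2 + \cdots$ and $\bar u$ by
\[ \log(v/u) = cs^2/2, \qquad \bar u = \sqrt{uv} = u\,e^{cs^2/4}. \]
The functions $(\bar u^5, s)$ are coordinates on $V_p$ along the punctured axis.

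For a monomial $H = u^{e} k^{e_1} \ell^{e_2}$ with rational exponents, write
\[ e' = e_1 + e_2, \qquad d = e + e', \qquad \delta = p\,e_1 + (1+p)\,e_2 . \]

\begin{lem}[Expansions] \label{lem:exp}
The following are power series in $s$ that depend only on $p$ and $H$:
\begin{align*}
\log(H/u^d) &= -\delta s + \tfrac12 (c e' - \delta m)\, s^2 + O(s^3), \\
\log(H/v^d) &= -\delta s - \tfrac12 (c e + \delta m)\, s^2 + O(s^3), \\
\log\big( H\tau / (\bar u^{d+1} s) \big) &= -(\delta + m)\, s + O(s^2).
\end{align*}
\end{lem}

\begin{proof}
We have $\xi = s - ms^2 + O(s^3)$. The numbers $\lambda = p$ and $\lambda = 1+p$ satisfy $\lambda^2 = 3m\lambda - c$. Hence
\[ \log(1 - \lambda\xi) = -\lambda s + \tfrac12(c - \lambda m)\,s^2 + O(s^3), \]
which gives the first formula. The second follows by subtracting $dcs^2/2$. For the third, use $\tau/(us) = \xi/s = 1 - ms + O(s^2)$.
\end{proof}

\subsection{Six points on a conic}

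In the plane with affine coordinates $(a_1,a_2)$, consider
\[ P_0 = \Big(\frac{55}{21}, \frac{121}{42}\Big), \qquad P_1 = (0,3), \qquad P_2 = \Big(0,\frac32\Big), \]
and let $Q_i$ be obtained from $P_i$ by exchanging the coordinates. Let $\Sigma$ be the set of these six points. Put $\eps_q = 1$ for $q = P_i$ and $\eps_q = -1$ for $q = Q_i$. The set $\Sigma$ lies on the projective conic
\[ C\colon \quad 1331\,(a_1+a_2-3)\big(a_1+a_2-\tfrac32\big) = 1764\, a_1 a_2 . \]
Writing the equation in terms of $a_1 + a_2$ and $a_1 - a_2$ shows that $C$ is smooth.

Choose a coordinate $z$ on $C \cong \P^1$ with $z(P_0) = \infty$. Write $a_j = A_j(z)/A_0(z)$ with polynomials $A_j$ of degree at most two. Let $r(z)$ be a quintic that vanishes at the five finite points of $\Sigma$. The form
\[ \eta = A_0^2 \, \dif z / r \]
has a simple pole at each $q \in \Sigma$, say with residue $\rho_q$. For a polynomial $B(a_1,a_2)$ of degree at most two, $B\eta$ has no poles outside $\Sigma$. Therefore
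\begin{equation} \label{eq:res}
\sum_{q \in \Sigma} \rho_q \, B(q) = 0 .
\end{equation}
Scale $r$ so that $\rho_{P_0} = 288/25$. Applying \eqref{eq:res} to $a_1a_2$, $a_j$ and $a_j^2$ gives
\[ \rho_{P_1} = -\frac{1408}{525}, \qquad \rho_{P_2} = \frac{352}{105}, \qquad \rho_{Q_i} = -\rho_{P_i} \quad (i = 0,1,2). \]

We attach to $P_i$ and $Q_i$ a common parameter $p_i$ and a common number $b_i \ne 0$.
\begin{itemize}
\item For $i = 0$, let $p_0 = 1/4$ and $b_0 = 3$. Then $c_0 = 5/16$ and $m_0 = 1/2$.
\item For $i = 1,2$, choose $p_i$ with $1/c_i = \frac{45}{2}\rho_{P_i} - 4$, and let $b_i = m_i$. The right-hand side is neither $0$ nor $-4$, so $p_i$ exists and $c_i m_i \ne 0$.
\end{itemize}
Since $9m^2 = 1 + 4c$, we obtain in all cases
\begin{equation} \label{eq:rho}
\rho_q = \eps_q \, \frac{2 b^2}{5c}.
\end{equation}
Here and below, $p, c, m, b$ without an index refer to the point $q$ under consideration.

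\subsection{Gluing}

Let $C^\circ = C \setminus \Sigma$. Let $Y^\circ$ be the germ of $C^\circ \times \C$ along $C^\circ \times \{0\}$, with coordinates $(z,t)$. Put
\[ z_1 = z - \tfrac12 t^2 r(z), \qquad z_2 = z + \tfrac12 t^2 r(z), \qquad T = tA_0(z). \]
The foliations defined by $\dif z_1$ and $\dif z_2$ are transverse for $t \ne 0$, since $\dif z_1 \wedge \dif z_2 = 2tr \, \dif z \wedge \dif t$.

For $q \in \Sigma$ use the local coordinate $\zeta = z - z(q)$, or $\zeta = 1/z$ if $q = P_0$. Put $\zeta_j = \zeta(z_j)$. Over a punctured disc around $q$ we have
\[ \sqrt{\zeta_1\zeta_2} = \zeta + O(t^4), \qquad \log(\zeta_2/\zeta_1) = T^2 \, \frac{\dlog\zeta}{\eta} + O(t^6). \]
The function $\dlog\zeta/\eta$ is holomorphic at $q$, with value $1/\rho_q$.

Glue a copy $Y_q$ of $V_p$ to $Y^\circ$ by the equations
\[ \bar u^5 = \sqrt{\zeta_1\zeta_2}, \qquad \tfrac52 \, c s^2 = \eps_q \log(\zeta_2/\zeta_1). \]
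By \eqref{eq:rho}, the sign of $s$ can be chosen so that
\begin{equation} \label{eq:sT}
s = \frac{T}{b}\, w(\zeta) + O(t^5), \qquad w \text{ holomorphic near } 0, \quad w(0) = 1.
\end{equation}
The gluing identifies $(u^5,v^5)$ with $(\zeta_1,\zeta_2)$ at $P_i$, and with $(\zeta_2,\zeta_1)$ at $Q_i$.

The result is a normal surface germ $Y$ along the compact curve $C$. Its only singular points are the six quotient singularities at $\Sigma$. The foliations defined by $\dif z_1$ and $\dif z_2$ extend to foliations $\sF_1$ and $\sF_2$ on $Y$. By \eqref{eq:transv}, they are regular and transverse on $Y \setminus C$.

\begin{lem}[Contraction and vanishing] \label{lem:van}
Let $\sI_n \subset \O_Y$ be the ideal of functions vanishing to order at least $n$ along $C$. The curve $C$ can be contracted to a normal point, and $H^1(Y,\sI_3) = 0$.
\end{lem}

\begin{proof}
Near $q$, the line bundle $\sI_n/\sI_{n+1}$ on $C$ is generated by $\xi^n u^{5\lceil n/5\rceil}$. Its rational section $T^n$ thus has a pole of order $\lceil n/5 \rceil$ at each $q \in \Sigma$. It has $2n$ zeros on $C^\circ$. So
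\[ \deg \sI_n/\sI_{n+1} = 2n - 6\lceil n/5 \rceil . \]
The case $n = 5$ gives $C^2 = -4/5$. Hence $C$ is contractible by Grauert's criterion \cite{Gra62}, applied on a resolution.

The invertible sheaf $\sI_5$ is relatively ample for the contraction, so $H^1(Y,\sI_{5n}) = 0$ for $n \gg 0$. For all $n \ge 3$ the degree above is nonnegative, so $H^1(C,\sI_n/\sI_{n+1}) = 0$. Descending induction finishes the proof.
\end{proof}

\section{Cancelling the obstructions} \label{sec:obstr}

The aim of this section is to construct a function $F$ and two forms defining $\sF_1$ and $\sF_2$, all multivalued, with prescribed divisors.

Call a holomorphic function on $Y^\circ \cap Y_q$ \emph{negligible} if modulo $s^3$ it is the restriction of a holomorphic function on $Y_q$. We write $\equiv$ for congruence modulo negligible functions. Modulo $s^3$ we have $\zeta = u^5(1 + \frac54 c\xi^2)$ and $s = \xi + m\xi^2$. Moreover, $u^5\xi$ and $u^5\xi^2$ are holomorphic on $Y_q$. Therefore
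\begin{equation} \label{eq:negl}
\phi_0(\zeta) + \zeta\phi_1(\zeta)\, s + \zeta\phi_2(\zeta)\, s^2 \equiv 0
\end{equation}
whenever the $\phi_n$ are holomorphic near $0$. In particular, $bs \equiv T$ and $b^2s^2 \equiv T^2$ by \eqref{eq:sT}.

\begin{lem}[Splitting criterion] \label{lem:split}
For $q \in \Sigma$, let $h_q$ be a holomorphic function on $Y^\circ \cap Y_q$. Assume that
\[ h_q \equiv L(q)\, T + B_q T^2, \]
where $L(a_1,a_2)$ is a polynomial of degree at most one and the constants $B_q$ satisfy $\sum \rho_q B_q = 0$. Then $h_q = h^\circ - h_q'$ with $h^\circ \in \O(Y^\circ)$ and $h_q' \in \O(Y_q)$.
\end{lem}

\begin{proof}
Polynomials of degree at most two in $a_1, a_2$ restrict to a five-dimensional space of functions on $C$. A nonzero member has at most four zeros in $\Sigma$. By \eqref{eq:res}, their values on $\Sigma$ therefore fill the hyperplane $\sum \rho_q B_q = 0$. So $B_q = B(q)$ for such a polynomial $B$.

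The function $LT + BT^2$ is a polynomial in $z$ and $t$, hence holomorphic on $Y^\circ$. By \eqref{eq:negl}, each $h_q - LT - BT^2$ is negligible. The class of the cocycle $(h_q)$ in $H^1(Y,\O_Y)$ thus comes from $H^1(Y,\sI_3)$. It vanishes by Lemma~\ref{lem:van}.
\end{proof}

\begin{prp}[Global generators] \label{prp:gen}
On $Y$ there are a multivalued function $F$ and multivalued forms $\omega_1,\omega_2$ defining $\sF_1,\sF_2$, with the following properties.
\begin{enumerate}
\item The powers $F^5$ and $\omega_j^{\otimes 70}$ are single-valued.
\item Locally on $Y^\circ$, they are $t$, $\dif z_1$ and $\dif z_2$, up to units.
\item Up to units, they are given near $P_i$ and $Q_i$ by the table below, where $(\omega_1,\omega_2) = (\omega',\omega'')$ at $P_i$ and $(\omega_1,\omega_2) = (\omega'',\omega')$ at $Q_i$.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
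i & F & \omega' & \omega'' \\ \hline
0 & \ell^2\tau & u\,\ell^{44/7}\,\dlog u & k\,\ell^{47/7}\,\dlog v \\
1 & \tau & u\,\dlog u & k\ell\,\dlog v \\
2 & \tau & u\,\dlog u & (k\ell)^{1/2}\,\dlog v
\end{array}
\]
\end{prp}

\begin{proof}
The fifth powers of the functions in the table are $\mu_5$-invariant, and so are the seventieth powers of the forms. In each case we write down a candidate on $Y^\circ$ and let $h_q$ be a logarithm of the quotient of the table entry by the candidate. If Lemma~\ref{lem:split} applies, then multiplying the candidate by $e^{h^\circ}$ and the entries by $e^{h_q'}$ makes them agree, up to the choice of branches.

\emph{The function $F$.} Let $n_q \in \{3,1,1\}$ be the degree of the entry at $q$. Take the candidate
\[ F^\circ = t \prod_{q \ne P_0} (z - z(q))^{n_q/5}. \]
Since $\sum n_q = 10$, near every $q$, including $P_0$, this is $T\zeta^{n_q/5}$ times a unit in $\zeta$. In the notation of Lemma~\ref{lem:exp}, the entry is $H\tau$ with $\delta + m = b$. That lemma gives
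\[ h_q \equiv -T + B_qT^2, \qquad B_{P_i} = B_{Q_i}. \]
As $\rho_{Q_i} = -\rho_{P_i}$, Lemma~\ref{lem:split} applies.

\emph{The form $\omega_1$.} Up to a constant factor, the entry at $q$ is $H_q\,\dlog\zeta_1$. The invariants of the monomials $H_q$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
q & P_0 & P_1 & P_2 & Q_0 & Q_1 & Q_2 \\ \hline
d_q & 51/7 & 1 & 1 & 54/7 & 2 & 1 \\
\delta_q & 55/7 & 0 & 0 & 121/14 & 3m_1 & 3m_2/2
\end{array}
\]
Thus $\sum d_q = 20$, and $\delta_q = b\,a_1(q)$ at all six points. Take the candidate
\[ \omega_1^\circ = \prod_{q \ne P_0} (z_1 - z(q))^{d_q/5 - 1} \, \dif z_1 . \]
Near every $q$, this is $\zeta_1^{d_q/5}\,\dlog\zeta_1$ times a unit in $\zeta_1$. The logarithm of that unit is negligible by \eqref{eq:negl}. Hence $h_q \equiv \log(H_q/u^{d_q})$ at $P_i$, and $h_q \equiv \log(H_q/v^{d_q})$ at $Q_i$.

In Lemma~\ref{lem:exp}, we have $e' = 44/7$ at $P_0$, while $e' = 0$ at $P_1,P_2$ and $e = 0$ at all $Q_i$. Consequently $h_q \equiv -a_1(q)\,T + B_qT^2$, and \eqref{eq:rho} gives
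\[ \sum_q \rho_q B_q = \frac15 \cdot \frac{44}{7} - \frac12 \sum_q \rho_q\, a_1(q)\, \frac{m}{b}. \]
The ratio $m/b$ equals $1/6$ at $P_0$ and $Q_0$, and $1$ elsewhere. Also, $\sum \rho_q a_1(q) = 0$ by \eqref{eq:res}. Therefore
\[ \sum_q \rho_q B_q = \frac{44}{35} + \frac{5}{12} \cdot \frac{288}{25} \Big( \frac{55}{21} - \frac{121}{42} \Big) = \frac{44}{35} - \frac{44}{35} = 0, \]
and Lemma~\ref{lem:split} applies.

\emph{The form $\omega_2$.} The computation is the same, with $P_i$ and $Q_i$ exchanged and with $a_2$ in place of $a_1$. Every term of the last sum changes sign.
\end{proof}

\section{A holomorphic Riemannian surface} \label{sec:metric}

At $P_0$ and $Q_0$, perform the weighted blow-up given by the ideal $(\ell,\tau^5)$ on $\C^2$. Call the result $\wt Y$, and the two exceptional curves $\Gamma^+$ and $\Gamma^-$, respectively. Let $\gamma^\pm$ be the strict transforms of the two curves $\{\ell = 0\}$.

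One chart of the blow-up has coordinates $(\tau,y)$ with $\ell = y\tau^5$, on which $\mu_5$ acts by scalars. In it, $\Gamma^\pm = \{\tau = 0\}$ and $\gamma^\pm = \{y = 0\}$. So $G^\pm = 10\gamma^\pm$ is a Cartier divisor. It meets $\Gamma^\pm$ and no other compact curve. The holomorphic function $f = F^5$ has divisor
\begin{equation} \label{eq:divf}
\dv f = G^+ + G^- + Z,
\end{equation}
where $Z$ is an effective Cartier divisor whose support is the union of all compact curves.

Put
\[ \omega_1^\pm = F^{-3 \pm 1/7}\,\omega_1, \qquad \omega_2^\pm = F^{-3 \mp 1/7}\,\omega_2, \qquad g = \omega_1^+\omega_2^+ = \omega_1^-\omega_2^-, \]
where the product of forms is the symmetric one. By the \emph{order} of $\omega_j^\pm$ along a curve we mean its order relative to a generator of the conormal sheaf of $\sF_j$.

\begin{lem}[Orders] \label{lem:orders}
The foliations $\sF_1$ and $\sF_2$ are regular and transverse at general points of $\Gamma^\pm$. Along $\Gamma^+$ and along the non-compact curves, the only nonzero orders of $\omega_1^+$ and $\omega_2^+$ are these:
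\begin{enumerate}
\item $\omega_1^+$ has order $4/7$ along $\gamma^+$, and $-1/2$ along the leaves $k\ell = 0$ at $Q_2$.
\item $\omega_2^+$ has order $-4/7$ along $\gamma^+$, and $-1/2$ along the leaves $k\ell = 0$ at $P_2$.
\end{enumerate}
The forms $\omega_1^-$ and $\omega_2^-$ have order zero along $\Gamma^-$.
\end{lem}

\begin{proof}
The orders along non-compact curves are read off from Proposition~\ref{prp:gen}. In the chart $(\tau,y)$ over $P_0$ we have $u = \frac54\tau + y\tau^5$ and $k = \tau + y\tau^5$. Up to units,
\begin{align*}
\omega_1^+ &= \ell^{4/7}\tau^{-20/7}\,\dif u = y^{4/7}\,\dif u, \\
\omega_2^+ &= k\,\ell^{3/7}\tau^{-22/7}\,\dlog v = y^{3/7}(1 + y\tau^4)\Big( \tfrac54\,\dlog(1 + y\tau^4) - \tfrac14\,\dlog y \Big).
\end{align*}
These forms are regular and independent at the points with $\tau = 0$ and $y \ne 0$, where $\mu_5$ acts freely. The same formulas describe $\omega_2^-$ and $\omega_1^-$ over $Q_0$.
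\end{proof}

Let $\wh Y \to \wt Y$ be the connected normal finite cover on which $g$ becomes single-valued. By Lemma~\ref{lem:orders}, it is ramified with index two along the four leaves listed there. It is unramified along $\Gamma^\pm$ and along all other non-compact curves. We denote the preimages of $f$, $G^\pm$, $Z$, $\Gamma^\pm$ and $\sF_j$ by the same letters. The curves $\Gamma^\pm$ may now be reducible.

Contracting all compact curves of $\wh Y$ gives a normal surface germ $(W,0)$. Put $U = W \setminus \{0\}$. Let $M \subset \wh Y$ be the open set obtained by removing the preimage of $C$ and a sufficiently large finite subset of $\Gamma^+ \cup \Gamma^-$. Thus $M$ is the union of $U$ and dense open parts of $\Gamma^+$ and $\Gamma^-$.

\begin{prp}[The metric] \label{prp:metric}
The surface $M$ is smooth, and $g$ is a nondegenerate holomorphic metric on $M$ with null foliations $\sF_1$ and $\sF_2$. The conormal bundle $\sN$ of $\sF_1$ on $M$ satisfies
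\[ \sN^{\otimes 70} \cong \sL^{\otimes 4}, \qquad \text{where } \sL = \O_M(G^+ + Z^-) \]
and $Z^-$ is the part of $Z$ supported on $\Gamma^-$.
\end{prp}

\begin{proof}
A form of order $-1/2$ along a leaf is locally a unit times $h^{-1/2}\,\dif h$, where $h$ is a first integral. On the double cover it generates the conormal sheaf. Along $\gamma^+$, the orders of $\omega_1^+$ and $\omega_2^+$ cancel. The first assertion now follows from Lemma~\ref{lem:orders}.

For the second, note that $(\omega_1^+)^{\otimes 70} = f^4\,(\omega_1^-)^{\otimes 70}$. This is a meromorphic section of $\sN^{\otimes 70}$. Its divisor on $M$ is $4G^+ + 4Z^-$.
\end{proof}

\section{The frame bundle and its affine hull} \label{sec:frame}

Let $P$ be the complement of the zero section in the total space of $\sN$, and let $\theta$ generate the $\C^*$-action on $P$. The following is the classical construction of the Levi-Civita connection.

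\begin{lem}[Parallelism] \label{lem:par}
The tangent bundle of $P$ has a basis consisting of $\theta$ and two homogeneous vector fields of degrees $\pm 1$.
\end{lem}

\begin{proof}
Let $\alpha_1$ be the tautological $1$-form on $P$, and define $\alpha_2$ by $\alpha_1\alpha_2 = g$. These forms are pointwise independent, vanish on $\theta$, and have degrees $1$ and $-1$. For a local $1$-form $\beta$ with $\beta(\theta) = 1$, Cartan's formula gives
\[ \dif\alpha_1 = \beta \wedge \alpha_1 + \phi_1\,\alpha_1 \wedge \alpha_2, \qquad \dif\alpha_2 = -\beta \wedge \alpha_2 + \phi_2\,\alpha_1 \wedge \alpha_2 \]
for some functions $\phi_1, \phi_2$. There is exactly one choice of $\beta$ with $\phi_1 = \phi_2 = 0$. By uniqueness, it is globally defined and of degree zero. Take the basis dual to $\beta,\alpha_1,\alpha_2$.
\end{proof}

Let $A = \O_{W,0}$. Consider the graded normal $A$-algebra
\[ R = \bigoplus_{n \in \Z} H^0(M, \sN^{\otimes -n}), \qquad R_0 = A, \]
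where sections are taken as germs over $0 \in W$.

\begin{prp}[The affine hull] \label{prp:hull}
The $A$-algebra $R$ is finitely generated. Its analytic spectrum $X$ over $W$ agrees with $P$ in codimension one. The $\C^*$-action on $X$ has a single fixed point $x$, and the fibre of $X$ over $0$ contains two irreducible surfaces that meet only in $x$.
\end{prp}

\begin{proof}
We first prove the analogous statements for $\sL$ in place of $\sN$.

The divisor $G^\pm$ is semiample over $W$. Indeed, it is disjoint from the compact curves outside $\Gamma^\pm$, and it has positive degree on every component of $\Gamma^\pm$. After contracting the former curves, it becomes a relatively ample Cartier divisor. It follows that the total space $V$ of $\O(-G^+) \oplus \O(-G^-)$ on $\wh Y$ is proper over a space that is affine and of finite type over $W$.

By \eqref{eq:divf}, $f$ is a section of $\O(-G^+ - G^-)$ with zero divisor $Z$. Put
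\[ \wt X = \{ (\phi^+,\phi^-) \in V \mid \phi^+\phi^- = f \}, \]
and let $\C^*$ act with weights $1$ and $-1$ on $\phi^+$ and $\phi^-$. The threefold $\wt X$ is a hypersurface in a Cohen-Macaulay space and is smooth in codimension one. So it is normal. By Stein factorization, there is a proper map with connected fibres $\wt X \to X_1$, where $X_1$ is normal, affine and of finite type over $W$. Over $U$, the space $\wt X$ is a $\C^*$-bundle and this map is an isomorphism.

Over each compact curve $E \subset \wh Y$, there are two prime divisors in $\wt X$. They are the total spaces $D_E^\pm$ of the line bundles $\O(-G^\pm)|_E$. There are two cases.
\begin{itemize}
\item If $E \not\subset \Gamma^\pm$, this line bundle is trivial. Then $D_E^\pm$ is contracted to a curve in $X_1$.
\item If $E \subset \Gamma^\pm$, it is negative. Then the image of $D_E^\pm$ in $X_1$ is a surface.
\end{itemize}
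So $X_1$ agrees in codimension one with the open subset $P_1 \subset \wt X$ that consists of all points over $U$, the points over $M \cap \Gamma^+$ with $\phi^+ \ne 0$, and the points over $M \cap \Gamma^-$ with $\phi^- \ne 0$.

The space $P_1$ is a $\C^*$-bundle over $M$. On $M \setminus \Gamma^-$, the coordinate $\phi^+$ identifies it with the bundle of nonzero vectors in $\O(-G^+)$. Along $\Gamma^-$, we have $\phi^+ = f/\phi^-$ with $\phi^- \ne 0$. Hence $P_1$ is the bundle of nonzero vectors in $\sL^{-1}$, and the ring of $X_1$ is $\bigoplus_n H^0(M,\sL^{\otimes n})$.

The action is free over $U$. The ring of invariants is $A$, so there is exactly one fixed point over $0$. Homogeneous functions of negative degree on $\wt X$ are locally multiples of $\phi^-$, so they vanish on $D_E^+$. Likewise, those of positive degree vanish on $D_E^-$. Choose components $E \subset \Gamma^+$ and $E' \subset \Gamma^-$. The images of $D_E^+$ and $D_{E'}^-$ are then two surfaces over $0$ whose intersection is the fixed point.

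By Proposition~\ref{prp:metric}, the $70$th Veronese subring of $R$ is the fourth Veronese subring of the ring of $X_1$, with the grading reversed. The ring $R$ is the normalization of this subring in a finite field extension, so it is finitely generated. The finite map $X \to X_1/\mu_4$ extends the finite map $P \to P_1/\mu_4$. All remaining assertions pass from $X_1$ to $X_1/\mu_4$, and from there to $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We need one more lemma.

\begin{lem}[Surfaces in a product] \label{lem:prod}
Let $(S,s_0)$ be a normal surface germ. Any two irreducible surface germs $D_1,D_2 \subset S \times \C$ through $o = (s_0,0)$ have a curve in common.
\end{lem}

\begin{proof}
Suppose that $D_1 \cap D_2 = \{o\}$. Then neither surface is the Cartier divisor $S \times \{0\}$. We may assume that $D_2$ does not contain $\{s_0\} \times \C$. Choose a resolution $\wt S \to S$ with nonempty exceptional curve $E = \bigcup E_i$. Let $\wt D_j \subset \wt S \times \C$ be the strict transforms.

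For small $t \ne 0$, the divisor $\wt D_2$ misses $E \times \{t\}$. So it has degree zero on every $E_i \times \{0\}$. It meets the connected curve $E \times \{0\}$, and therefore contains it. Thus $\wt D_2$ restricts on $E_i \times \C$ to $n_i\,(E_i \times \{0\})$ with $n_i > 0$.

It follows that $\Theta = \wt D_1 \cdot \wt D_2$ is a nonzero effective cycle supported on $E \times \{0\}$. For general $t$,
\[ \Theta \cdot (E_i \times \C) = n_i \, \wt D_1 \cdot (E_i \times \{t\}) \ge 0 \]
for all $i$. This contradicts the negative definiteness of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tangent sheaf of a normal space is reflexive. By Lemma~\ref{lem:par} and Proposition~\ref{prp:hull}, the analytic space $X$ therefore satisfies (1) and (2). We replace it by an algebraic variety.

Choose a meromorphic section of $\sN^{-1}$. Let $\Delta$ be its divisor on $U$. Let $\nu$ run through the valuations given by the components of $\Gamma^+ \cup \Gamma^-$, and let $o_\nu$ be the order of the section along $\nu$. Then
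\begin{equation} \label{eq:Rn}
R_n = \{ h \in \operatorname{Frac} A \mid \dv h + n\Delta \ge 0 \text{ on } U, \ \ \nu(h) + n\,o_\nu \ge 0 \text{ for all } \nu \}.
\end{equation}

An isolated singularity is algebraizable \cite[Thm.~3.8]{Art69}. So $\wh A \cong \wh A'$, where $A'$ is the henselization of a local ring of a normal algebraic surface. Every line bundle on the punctured spectrum of $\wh A'$ comes from $A'$ \cite[Thm.~3]{Elk73}. After a linear equivalence over $\wh A$, we may thus assume that $\Delta$ is defined over $A'$. The valuations $\nu$ are defined over $A'$ as well, since they appear after blowing up closed points on a resolution.

Formula \eqref{eq:Rn} now defines a graded $A'$-algebra $R'$. Each graded piece is the module of sections of a line bundle on a resolution, so its formation commutes with completion. Hence $R' \otimes \wh A \cong R \otimes \wh A$. By faithful flatness, $R'$ is finitely generated. It is therefore induced by an affine $\C^*$-scheme $X'$ of finite type over a pointed affine surface $(W',0)$, with quotient $W'$.

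The fibres of $X$ and $X'$ over $0$ are isomorphic, so (2) holds for $X'$. The completed local rings at $x$ are equivariantly isomorphic. So $X'$ is normal at $x$, and $x$ is an isolated fixed point. The completion of the tangent module is the module of continuous derivations of the completed ring. Hence $\sT_{X'}$ has a basis at $x$ consisting of $\theta$ and two global homogeneous fields of degrees $\pm1$.

The locus where $X'$ is not normal or these fields are not a basis is closed and invariant, and it does not contain $x$. Its image in $W'$ is thus closed and does not contain $0$. After shrinking $W'$, the variety $X'$ satisfies (1) and (2). We rename it $X$.

It remains to prove (3). Given a finite surjection $(S \times \C,o) \to (X,x)$, we may assume that $S$ is normal and irreducible. The preimages of $X^+$ and $X^-$ contain surface germs that meet only in $o$, contrary to Lemma~\ref{lem:prod}. Finally, a vector field that does not vanish at $x$ would give an isomorphism $(X,x) \cong (S \times \C,o)$ by \cite{Ros63}.
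\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By \cite[(1.6)]{SvS85}, an isolated singularity of dimension three cannot have free tangent sheaf. So $X$ has a singular point $x' \ne x$ close to $x$. Since $\theta(x') \ne 0$, the germ $(X,x')$ is a product $S \times \C$. Here $S$ is a singular normal surface germ with free tangent sheaf. It is algebraizable, and all its vector fields vanish at the singular point. For even $n$, take a product of copies of $S$. For odd $n$, include one factor $X$.
\end{proof}

\section{Optimality of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prp:opt}]
Put $n = \dim X$ and $d^\pm = \dim X_x^\pm$. Choose $d^+$ homogeneous functions of positive degree that cut out $x$ on the cone $X_x^+$. Choose $d^-$ homogeneous functions of negative degree that do the same on $X_x^-$. Their common zero set is invariant and meets $X_x^+ \cup X_x^-$ only in $x$. That union is the fibre of the quotient map through $x$.

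A positive-dimensional invariant subvariety through the isolated fixed point $x$ carries a nontrivial action, so it meets this fibre in positive dimension. Hence $x$ is an isolated zero of our functions, and $d^+ + d^- \ge n$.

Suppose that equality holds. Then we have a system of parameters $F_1,\dots,F_n$ at $x$ with $\theta(F_i) = w_iF_i$. Let $\mathfrak m$ be the maximal ideal of $x$. All vector fields preserve $\mathfrak m$, so those in $\mathfrak m\sT_X$ act as zero on $\mathfrak m/\mathfrak m^2$. The field $\theta$ does not. It is therefore part of a local basis, and there is a reflexive $1$-form $\alpha$ near $x$ with $\alpha(\theta) = 1$. Then
\[ \dif F_1 \wedge \cdots \wedge \dif F_n = \alpha \wedge \iota_\theta(\dif F_1 \wedge \cdots \wedge \dif F_n) \in (F_1,\dots,F_n)\,\omega_X . \]
Take the trace along the finite map $(F_1,\dots,F_n)\colon (X,x) \to (\C^n,0)$. The trace of a section of $\omega_X$ is holomorphic, so the result vanishes at the origin. But it equals the degree of the map times the standard volume form. This contradiction shows that $d^+ + d^- > n$.

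If one of $X_x^\pm$ has dimension $n$, then the other is a point. So $d^\pm \le n-1$, and the last assertions follow.
\end{proof}

\end{document}
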